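\documentclass[leqno,a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Long-range solid-on-solid chains at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent0ex
\parskip1.6ex

\begin{abstract}
Integer-valued chains with energy $\beta\sum|x-y|^{-\alpha}|\phi(x)-\phi(y)|^q$, $0<q\le2$, are studied at arbitrary temperature. The order of their fluctuations is determined for every $\alpha\neq2$, which confirms a conjecture of Coquille, Dario and Le Ny. For $q=2$ and $2<\alpha\le3$ the chain is shown to have the same scaling limit as the real-valued one; for $\alpha<3$ this is Garban's conjecture on the invisibility of the integers. The same tools show that the planar model with $q=2$ and $\alpha=4$ has no rough phase.
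\end{abstract}

\section{Introduction}

Let $\phi\colon\Z\to\Z$ be a random function which vanishes for $|x|\ge N$ and whose law is proportional to $e^{-H(\phi)}$, where
\begin{align}\label{eq:model}
H(\phi)=\beta\sum_{x<y}\frac{|\phi(x)-\phi(y)|^q}{|x-y|^{\alpha}}\,,\qquad \beta>0,\quad \alpha>1,\quad 0<q\le2\,.
\end{align}
Two questions arise for $N\to\infty$: how large is $\phi(0)$, and does the rescaled function remember that its values are integers? The case $q=2$ is the discrete Gaussian chain. For $\alpha=2$ it is rough at high temperature and smooth at low temperature, see \cite{KH82} and \cite{FZ91}. Garban \cite{Gar} treats $2\le\alpha<3$, small $\beta$ and particular couplings of order $|x-y|^{-\alpha}$. He proves that the chain then has the same scaling limit as its real-valued counterpart, constants included. He calls this the \emph{invisibility of the integers} and conjectures it for all $\beta$ when $2<\alpha<3$ \cite[Open Problem 3]{Gar}.

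Coquille, Dario and Le Ny \cite{CDL} find the order of $\Var\phi(0)$ for $q=2$, $\alpha\ne2$ and all $\beta$. For $q<2$ a wide gap remains between their bounds. For the solid-on-solid chain $q=1$ with $2<\alpha<5/2$, their lower bound is $N^{2\alpha-4}$ and their upper bound is no better than $N$. For $q\le1$ they obtain bounded variance for no value of $\alpha$. They ask for the true exponent and suggest that their lower bound gives it \cite[Section 1.1.3]{CDL}.

This work proves both conjectures. For every $\beta>0$ and $\alpha\neq2$ the variance of $\phi(0)$ turns out to be of order $\rho(N)$, where for $r\ge1$
\begin{align}\label{eq:rho}
\rho(r)=\begin{cases}
1, & 1<\alpha<2,\\
(2/q+\log r)^{2/q}, & \alpha=2,\\
r^{2(\alpha-2)/q}, & 2<\alpha<2+q/2,\\
r\,(2/q+\log r)^{-2/q}, & \alpha=2+q/2,\\
r, & \alpha>2+q/2.
\end{cases}
\end{align}

One of our estimates resembles an idea of Husseini and Kassmann \cite[(A3) and Lemma 3.1]{HK07}. A nonlocal Dirichlet form can be coercive without a pointwise lower bound on its conductivities: it suffices to join points by chains of jumps in such a way that no jump is used too often. Our model is a mixture of Gaussian models whose conductivities are random and very degenerate, and no fixed family of chains suits all of them. We apply chains after an averaging step, which replaces the conductivity of a bond by its coupling times a power of its own effective resistance. The chain estimate then becomes an inequality for the resistances which closes on itself. The convergence of forms in our central limit theorem is obtained by cutting off small jumps, as in section 5 of \cite{HK07}.

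Other ingredients are borrowed as well. Gaussian mixtures are applied to random surfaces in \cite{AHPS}, \cite{Sel} and \cite{CDL}. The averaging step is a leave-one-out computation of the kind familiar from random matrix theory. Our lower bounds use the version of the Cram\'er--Rao inequality for finite shifts \cite{Bar49}. For qualitative delocalisation we refer to \cite{CELR}, and for a disordered Gaussian chain to \cite{CDFL}. The following points separate our results from those of \cite{Gar} and \cite{CDL}.
\begin{itemize}
\item Our upper bounds match the lower bounds of \cite{CDL} for all $q<2$ and $\alpha\ne2$. For $2<\alpha\le2+q/2$ we also improve their lower bounds, so that both sides carry the factor $\beta^{-2/q}$.
\item Our central limit theorem holds at every temperature and for general couplings. It covers $\alpha=3$, for which no conjecture is made in \cite{Gar}.
\item For $q=2$ we show that the integers are visible at every temperature if $\alpha<2$ or $\alpha>3$, as expected in \cite{Gar}. We also answer the question on the plane raised after Proposition 1.5 there.
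\end{itemize}

Section \ref{sect:results} contains the results, a discussion of the assumptions and two auxiliary lemmas. Upper bounds are derived in section \ref{sect:upper} and lower bounds in section \ref{sect:lower}; together they give Theorems \ref{theo:order} and \ref{theo:network}. Theorem \ref{theo:clt} is proved in section \ref{sect:clt} and Theorem \ref{theo:visible} in section \ref{sect:visible}.

\section{Assumptions and results}\label{sect:results}

Let $\Lambda$ be a finite subset of a countable set $V$. Functions on $\Lambda$ are extended to $V$ by zero. A \emph{network} is a set of bonds $e=\{x,y\}\subset V$, each meeting $\Lambda$, with couplings $J_e>0$. We require that $\sum_eJ_e<\infty$ and that every point of $\Lambda$ is connected to $V\setminus\Lambda$. Each bond has a fixed orientation, from left to right if $V=\Z$, and $\nabla_eu=u(y)-u(x)$. In $\Z^d$ we write $|e|=|x-y|$. The field $\phi$ has weight
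\[
\exp\Big(-\sum_eJ_e|\nabla_e\phi|^q\Big)
\]
with respect to counting measure on $\Z^\Lambda$ (\emph{integer heights}) or Lebesgue measure on $\R^\Lambda$ (\emph{real heights}). When both occur, their variances are written $\Var^{\Z}$ and $\Var^{\R}$.

Linear functionals $f$ on $\R^\Lambda$ are identified with vectors. For summable conductivities $a_e>0$ put
\[
\cE_a(u,v)=\sum_ea_e\,\nabla_eu\,\nabla_ev\,,\qquad \cE_a(u)=\cE_a(u,u)\,,\qquad R_a(f)=\sup_{u\neq0}\frac{f(u)^2}{\cE_a(u)}\,.
\]
Thus $R_a(e):=R_a(\nabla_e)$ is the effective resistance across $e$. Throughout, $\theta=q/2\in(0,1]$ and $\|Y\|_p=(\E|Y|^p)^{1/p}$.

\subsection{Statement of assumptions and results}

The \emph{chain} is the case $V=\Z$, $\Lambda=\{x:|x|<N\}$. Its couplings $J=J^N$ may depend on $N$, and $J(x,x)=0$. We use two assumptions.
\begin{itemize}
\item[(J1)] There are $\beta>0$ and $\kappa\ge1$, independent of $\Lambda$, such that for all $x\ne y$
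\[
\kappa^{-1}\beta\,|x-y|^{-\alpha}\le J(x,y)\le\kappa\beta\,|x-y|^{-\alpha}.
\]
\item[(J2)] If $2<\alpha<3$, the functions $N^\alpha J^N(\lfloor Ns\rfloor,\lfloor Nt\rfloor)$ converge weakly in $L^1(K)$ to a function $k(s,t)$, for each compact $K\subset\R^2$ disjoint from the diagonal. If $\alpha=3$, then $|x-y|^3J^N(x,y)\to\beta$ for $|x-y|\to\infty$, uniformly in $N$.
\end{itemize}
We begin with the size of the fluctuations.

\begin{theorem}\label{theo:order}
Consider the chain with integer or real heights. Let $0<q\le2$, $\alpha>1$, and assume (J1). There are $c,C>0$ depending only on $q,\alpha,\kappa$ with the following properties.
\begin{enumerate}
\item[(a)] For all $N$, $x\ne y$ and $p\ge2$,
\[
\|\phi(x)-\phi(y)\|_p^2\le C\,(p/\beta)^{2/q}\rho(|x-y|)\,.
\]
In particular $\Var\phi(0)\le C\,(2/\beta)^{2/q}\rho(N)$.
\item[(b)] If $\alpha\neq2$, then $\liminf_{N}\Var\phi(0)/\rho(N)>0$. If $2<\alpha\le2+q/2$, this lower limit is at least $c\beta^{-2/q}$.
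\end{enumerate}
\end{theorem}

Define $X_N(t)=\rho(N)^{-1/2}\phi(Nt)$ for $t\in N^{-1}\Z$ and interpolate linearly. Under (J2) set
\[
\cE(u)=\iint_{s<t}\big(u(t)-u(s)\big)^2k(s,t)\,ds\,dt\quad(\alpha<3),\qquad
\cE(u)=\beta\int u'(t)^2\,dt\quad(\alpha=3).
\]
Let $\cF$ be the space of continuous $u\colon\R\to\R$ which vanish outside $(-1,1)$ and satisfy $\cE(u)<\infty$. The next theorem expresses the invisibility of the integers.

\begin{theorem}\label{theo:clt}
Let $q=2$ and $2<\alpha\le3$. Assume (J1) and (J2), with any $\beta>0$. For integer and for real heights, $X_N$ converges in law in $C([-1,1])$ to the same centred Gaussian process $X$. It is determined by
\[
\Var f(X)=\tfrac12G(f)\,,\qquad G(f):=\sup_{0\ne u\in\cF}\frac{f(u)^2}{\cE(u)}\,,
\]
for all finite linear combinations $f$ of point evaluations. The covariances converge as well.
\end{theorem}

In the following situations the two kinds of heights behave differently.

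\begin{theorem}\label{theo:visible}
Let $q=2$ and assume (J1), with any $\beta>0$.
\begin{enumerate}
\item[(a)] For the chain with $\alpha>3$ there is $\delta>0$ such that $\Var^\Z f(\phi)\le(1-\delta)\Var^\R f(\phi)$ for all $N$ and all linear $f$.
\item[(b)] For the chain with $1<\alpha<2$ and $f(\phi)=\sum_x\phi(x)$, the ratio $\Var^\Z f(\phi)/\Var^\R f(\phi)$ tends to zero.
\item[(c)] For $V=\Z^2$ and $\alpha=4$, $\Var^\Z\phi(0)$ is bounded uniformly in $\Lambda$.
\end{enumerate}
\end{theorem}

The upper bounds for the chain are a special case of a result on arbitrary networks.

\begin{theorem}\label{theo:network}
Let $0<q\le2$. Given a network and numbers $\rho_e$ with $\inf_e\rho_e>0$, put $a_e=J_e\rho_e^{\,q/2-1}$. The constants below depend only on $q$.
\begin{enumerate}
\item[(a)] Suppose that $R_a(e)\le\rho_e$ for all $e$. Then, for integer or real heights,
\[
\|f(\phi)\|_p^2\le Cp^{2/q}R_a(f)\qquad\text{for all linear $f$ and all } p\ge2\,.
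\]
\item[(b)] There is exactly one family $(\rho_e)$ with $R_a(e)=\rho_e$ for all $e$. If the heights are real and $q>1/2$, this family also satisfies $\Var f(\phi)\ge c\,R_a(f)$ for all linear $f$.
\end{enumerate}
\end{theorem}

{\bf Remark:} For $\alpha=2$ we prove only the upper bound. It cannot be matched in general, since the discrete Gaussian chain is smooth at low temperature \cite{FZ91}. For $q<2$ and $\alpha>2$ we show that $(X_N)$ is tight, but we do not identify its limit.

\subsection{Discussion of the assumptions}

Neither (J1) nor (J2) requires translation invariance. For $\alpha<3$, (J2) is assumption (A5) of \cite{HK07} with weak instead of strong convergence, so the couplings may oscillate rapidly.

\begin{example}
Positive couplings with $J(x,y)\sim\beta|x-y|^{-\alpha}$ which depend only on $|x-y|$ satisfy (J1) and (J2). For $q=2$ and $2<\alpha<3$, the limit $X$ is a multiple of the fractional Brownian motion of Hurst index $(\alpha-2)/2$ with zero exterior condition found in \cite{Gar}. For $\alpha=3$ it is a Brownian bridge, and $\Var\phi(0)\sim N/(4\beta\log N)$.
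\end{example}

The equation $R_a(e)=\rho_e$ is, up to constants, the self-consistent harmonic approximation used in physics. It also says that the numbers $J_e\rho_e^{q/2}$ are the Lewis weights \cite{Lew78} of the vectors $J_e^{1/q}\nabla_e$. Its unique solvability is known, see \cite{CP15}. Applications of Theorem \ref{theo:network}(a) need only a supersolution.

\begin{example}
Let $J$ be summable, translation invariant couplings on $\Z^d$ whose random walk is transient. Then $R_J(e)\le g$ for some $g$ independent of $e$ and $\Lambda$. The choice $\rho_e=g^{2/q}$ is admissible, so $\Var\phi(0)$ is bounded for all $q\in(0,2]$ and all temperatures. This covers $d=2$ with $2<\alpha<4$.
\end{example}

\subsection{Chains and effective resistances}

The next lemma is a chaining argument similar to that of \cite{HK07}, run with all step lengths in parallel. Using all of them is what produces the logarithm at $\alpha=2+q/2$.

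\begin{lemma}\label{lem:chain}
Let $a\colon[1,\infty)\to(0,\infty)$ be nonincreasing with $a(2r)\le a(r)/2$, and put $\Sigma_j=\sum_{i=0}^j8^ia(2^{i+1})$. There is an absolute constant $C$ such that for $u\colon\Z\to\R$ and $2^n\le|x-y|<2^{n+1}$
\[
\big(u(x)-u(y)\big)^2\le C\Big(\sum_{j=0}^n\frac{2^j}{\Sigma_j}\Big)\sum_{e\subset\Z}a(|e|)(\nabla_eu)^2 .
\]
\end{lemma}

\begin{proof}
Call the sets $[m2^j,(m+1)2^j)\cap\Z$, $m\in\Z$, the $j$-blocks, and write $u_I$ for the mean of $u$ on $I$. Let $I,I'$ be unions of $j$-blocks inside an interval $U$ with at most $8\cdot2^j$ points, and let $i\le j$. Then $u_I-u_{I'}$ is an average of differences $u_B-u_{B'}$ with $i$-blocks $B,B'\subset U$. Any two such blocks are joined by a chain of at most $8\cdot2^{j-i}$ adjacent $i$-blocks. For adjacent blocks,
\[
(u_B-u_{B'})^2\le4^{-i}\sum_{z\in B,\,z'\in B'}\big(u(z)-u(z')\big)^2,
\]
and no bond occurs twice along the chain. Hence
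\[
8^i(u_I-u_{I'})^2\le8\cdot2^j\sum_{e\subset U,\ |e|<2^{i+1}}(\nabla_eu)^2 .
\]
Multiply by $a(2^{i+1})$ and sum over $i\le j$. Since $\sum_{i:\,2^{i+1}>|e|}a(2^{i+1})\le2a(|e|)$, we get
\begin{align}\label{eq:link}
(u_I-u_{I'})^2\le16\,\frac{2^j}{\Sigma_j}\sum_{e\subset U}a(|e|)(\nabla_eu)^2 .
\end{align}
Let $I_j(x)$ be the $j$-block containing $x+2^{j+1}$. It lies in $x+(2^j,3\cdot2^j)$. Apply \eqref{eq:link} to each link of
\[
\{x\},\ I_0(x),\dots,I_n(x),\ I_n(y),\dots,I_0(y),\ \{y\},
\]
with $U$ the smallest interval containing the two sets. For the link from $I_j(x)$ to $I_{j+1}(x)$ we have $U\subset x+(2^j,6\cdot2^j)$. So each bond belongs to at most nine of the intervals $U$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Gaussian weights on a lattice}

Let $Q$ be a positive definite quadratic form on $\R^\Lambda$, identified with its matrix, and let $R(f)=f\cdot Q^{-1}f$. The associated bilinear forms carry the same letters. Let $\phi\in\Z^\Lambda$ have weight $e^{-Q(\phi)}$, and let the \emph{dual field} $\psi\in\Z^\Lambda$ have weight $e^{-\pi^2R(\psi)}$. Completing the square and using Poisson summation gives
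\[
\E e^{f(\phi)}=e^{R(f)/4}\,\E\cos(\pi\,h\cdot\psi)\,,\qquad h=Q^{-1}f\,.
\]
We compare second order terms in $f$ and use $1-s^2/2\le\cos s\le1$. This yields
\begin{align}
&\Delta(f):=\tfrac12R(f)-\Var f(\phi)=\pi^2\Var(h\cdot\psi)\ge0\,,\label{eq:defect}\\
&1-\tfrac12\Delta(f)\le e^{-R(f)/4}\,\E e^{f(\phi)}\le1\,.\label{eq:laplace}
\end{align}
These facts are classical, compare \cite{FP78} and \cite{Ban93}. For real heights \eqref{eq:laplace} holds with $\Delta=0$.

\begin{lemma}\label{lem:shift}
Let $\phi$ have weight $e^{-Q}$ on $\Z^\Lambda$ or on $\R^\Lambda$. For finitely many $v_i\in\Z^\Lambda$ and $m_i\in\R$,
\[
\Big(\sum_im_if(v_i)\Big)^2\le\Var f(\phi)\,\sum_{i,j}m_im_j\sinh\big(2Q(v_i,v_j)\big)\,.
\]
\end{lemma}

\begin{proof}
For $v\in\Z^\Lambda$ put $W_v=e^{2Q(\phi,v)-Q(v)}$. A shift of variables gives $\E[F(\phi)W_v]=\E F(\phi+v)$. Therefore $\E[f(\phi)W_v]=f(v)$ and $\E[W_vW_w]=e^{2Q(v,w)}$. The variables $S_v=(W_v-W_{-v})/2$ thus satisfy $\E[f(\phi)S_v]=f(v)$ and $\E[S_vS_w]=\sinh(2Q(v,w))$. Apply the Cauchy--Schwarz inequality to $f(\phi)$ and $\sum_im_iS_{v_i}$.
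\end{proof}

\section{Upper bounds for resistances and heights}\label{sect:upper}

We first work on a general network and prove Theorem \ref{theo:network}(a). Lemma \ref{lem:chain} then supplies a supersolution for the chain. For $q=2$ we have $a=J$, and Theorem \ref{theo:network}(a) follows from \eqref{eq:laplace}. So we assume $\theta<1$ in sections \ref{sect:random} and \ref{sect:closing}.

\subsection{Random conductivities}\label{sect:random}

Under $\Prob_0$ let $\omega$ be a Poisson process of pairs $(e,\lambda)$, $\lambda>0$, with intensity $c_\theta J_e\lambda^{-1-\theta}d\lambda$ on the bond $e$, where $c_\theta=\theta/\Gamma(1-\theta)$. Let $\omega_e$ be the sum of the marks $\lambda$ on $e$. For bounded $s_e\ge0$,
\begin{align}\label{eq:stable}
\E_0\exp\Big(-\sum_es_e\omega_e\Big)=\exp\Big(-\sum_eJ_es_e^\theta\Big).
\end{align}
Thus $\sum_es_e\omega_e$ has the law of $(\sum_eJ_es_e^\theta)^{1/\theta}S$, where $S$ is a standard positive $\theta$-stable variable. Recall that $\E S^r<\infty$ for all $r\in(-\infty,\theta)$.

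Give the pair $(\phi,\omega)$ the law $\Prob$ proportional to $e^{-\cE_\omega(\phi)}\,d\phi\,\Prob_0(d\omega)$. By \eqref{eq:stable} with $s_e=(\nabla_e\phi)^2$, the marginal law of $\phi$ is the one under study. Given $\omega$, the field has the Gaussian weight $e^{-\cE_\omega}$. Given $\phi$, the process $\omega$ is Poisson, with its intensity multiplied by $e^{-\lambda(\nabla_e\phi)^2}\le1$.

Mecke's formula \cite[Theorem 4.1]{LP} states that a Poisson process of intensity $\nu$ satisfies $\E\sum_{z\in\omega}F(z,\omega)=\int\E F(z,\omega+\delta_z)\,\nu(dz)$ for $F\ge0$. Applied conditionally on $\phi$, it gives
\begin{align}\label{eq:mecke}
\E\sum_{(e,\lambda)\in\omega}F(e,\lambda,\omega)
=c_\theta\sum_eJ_e\int_0^\infty\E\big[\pi_e(\lambda)\,F(e,\lambda,\omega+\delta_{(e,\lambda)})\big]\frac{d\lambda}{\lambda^{1+\theta}}\,,
\end{align}
where $\pi_e(\lambda)=\E[e^{-\lambda(\nabla_e\phi)^2}\mid\omega]$. Write $R_e=R_\omega(e)$ and $t=\lambda R_e$. By \eqref{eq:defect} and Jensen's inequality, $\pi_e(\lambda)\ge e^{-t/2}$. For real heights, $\pi_e(\lambda)=(1+t)^{-1/2}$.

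Fix $f\ne0$. Let $h$ solve $\cE_\omega(h,\cdot)=f$, and put $D=R_\omega(f)=f(h)=\cE_\omega(h)$. Denote by $h',D'$ the same objects after the point $(e,\lambda)$ is added. If $\cE_\omega(h_e,\cdot)=\nabla_e$, then $h'=h-\lambda(1+t)^{-1}(\nabla_eh)\,h_e$. Hence $D'=D-\lambda(1+t)^{-1}(\nabla_eh)^2$. Since $(\nabla_eh)^2\le R_eD$, we obtain
\begin{align}\label{eq:rankone}
\nabla_eh'=\frac{\nabla_eh}{1+t}\,,\qquad \frac{D}{1+t}\le D'\le D\,.
\end{align}

All positive moments of $D$ are finite. To see this, let $\mu$ be the smallest eigenvalue of $\cE_\omega$. It is at least a constant times the minimum of finitely many $\omega_e$, so it has all negative moments under $\Prob_0$. Moreover $D\le|f|^2/\mu$, and the law of $\omega$ has a density with respect to $\Prob_0$ which is bounded by a multiple of $(1+\mu^{-1/2})^{|\Lambda|}$.

\subsection{The self-consistent estimate}\label{sect:closing}

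The following lemma is the averaging step. It plays the role of the Brascamp--Lieb inequality, which is not available for integer heights or for $q\le1$.

\begin{lemma}\label{lem:average}
Let $p\in\R$ and $\bar p=\max(p,1)$. With $C$ depending only on $q$,
\[
\E\Big[D^{p-1}\sum_eJ_eR_e^{\theta-1}(\nabla_eh)^2\Big]\le C\bar p^{\,1-\theta}\,\E D^p .
\]
\end{lemma}

\begin{proof}
We have $D^p=\sum_{(e,\lambda)\in\omega}\lambda(\nabla_eh)^2D^{p-1}$. By \eqref{eq:rankone},
\[
(\nabla_eh')^2(D')^{p-1}\ge(1+t)^{-1-\bar p}(\nabla_eh)^2D^{p-1}.
\]
Insert this in \eqref{eq:mecke} and substitute $t$ for $\lambda$. The result is
\[
\E D^p\ge c_\theta\int_0^\infty t^{-\theta}e^{-t/2}(1+t)^{-1-\bar p}\,dt\;\cdot\;
\E\Big[D^{p-1}\sum_eJ_eR_e^{\theta-1}(\nabla_eh)^2\Big].
\]
The range $t\le1/\bar p$ contributes at least $e^{-5/2}\bar p^{\,\theta-1}$ to the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:network}(a)]
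Let $p\ge1$ and $M=\sup_e\|R_e\|_p/\rho_e$. This number is finite, because only finitely many of the functionals $\nabla_e$ are distinct. Let $g$ be the deterministic solution of $\cE_a(g,\cdot)=f$. Then $D=\cE_a(g,h)$, and the Cauchy--Schwarz inequality gives
\[
D^2\le Y\sum_eJ_eR_e^{\theta-1}(\nabla_eh)^2,\qquad Y:=\sum_ea_e(\nabla_eg)^2\,(R_e/\rho_e)^{1-\theta}.
\]
By the inequalities of Minkowski and Jensen, $\|Y\|_p\le M^{1-\theta}R_a(f)$. H\"older's inequality and Lemma \ref{lem:average} yield
\[
(\E D^p)^{1+1/p}\le\|Y\|_p\,\E\big[D^{p+1}/Y\big]\le Cp^{1-\theta}\|Y\|_p\,\E D^p .
\]
Hence $\|D\|_p\le Cp^{1-\theta}M^{1-\theta}R_a(f)$. Now take $f=\nabla_e$ and use $R_a(e)\le\rho_e$. This gives $M^\theta\le Cp^{1-\theta}$. Consequently, for every $f$,
\begin{align}\label{eq:moments}
\|R_\omega(f)\|_p\le Cp^{1/\theta-1}R_a(f)\,.
\end{align}
Finally, \eqref{eq:laplace} implies $\E[|f(\phi)|^{2p}\mid\omega]\le(CpD)^p$, so that $\|f(\phi)\|_{2p}^2\le Cp^{1/\theta}R_a(f)$.
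\end{proof}

\subsection{The chain and tightness}

\begin{proof}[Proof of Theorem \ref{theo:order}(a)]
The function $\rho$ is nondecreasing and $\rho(2r)\le C\rho(r)$. So Lemma \ref{lem:chain} applies to $a^0(r)=r^{-\alpha}\rho(r)^{\theta-1}$. We claim that $\sum_{j\le n}2^j/\Sigma_j\le C\rho(2^n)$.

If $\alpha<2+\theta$, keep only the term $i=j$ of $\Sigma_j$. Then $2^j/\Sigma_j\le C2^{j(\alpha-2)}\rho(2^j)^{1-\theta}$. This bound is summable for $\alpha<2$. It is of order $(1+j)^{1/\theta-1}$ for $\alpha=2$. For $\alpha>2$ it equals $C\rho(2^j)$, which grows geometrically.

If $\alpha=2+\theta$, then $8^ia^0(2^{i+1})\ge c(1+i)^{1/\theta-1}$, and so $\Sigma_j\ge c(1+j)^{1/\theta}$. If $\alpha>2+\theta$, use $\Sigma_j\ge\Sigma_0$. The claim follows in each case.

Thus there is $K=K(q,\alpha)$ such that
\begin{align}\label{eq:holder}
\big(u(x)-u(y)\big)^2\le K\rho(|x-y|)\sum_ea^0(|e|)(\nabla_eu)^2\qquad\text{for all }u\in\R^\Lambda .
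\end{align}
Set $L=(K\kappa/\beta)^{1/\theta}$ and $\rho_e=L\rho(|e|)$. By (J1), $a_e=J_e\rho_e^{\theta-1}\ge KL^{-1}a^0(|e|)$. So $f(u)=u(x)-u(y)$ satisfies $R_a(f)\le L\rho(|x-y|)$. In particular $R_a(e)\le\rho_e$, and Theorem \ref{theo:network}(a) applies. The bound on $\Var\phi(0)$ is the case $x=0$, $y=N$.
\end{proof}

If $\alpha>2$, there is $\gamma\in(0,1]$ with $\rho(r)\le C(r/N)^\gamma\rho(N)$ for $1\le r\le2N$. Therefore
\begin{align}\label{eq:tight}
\|X_N(s)-X_N(t)\|_p\le C_p|s-t|^{\gamma/2}\qquad\text{for all }p\ge2\,.
\end{align}
Since $X_N(1)=0$, Kolmogorov's criterion shows that $(X_N)$ is tight in $C([-1,1])$.

\section{Lower bounds for the variance}\label{sect:lower}

For the chain we apply Lemma \ref{lem:shift} to functions with two unit steps. Let $T=\{-N,\dots,N-1\}$. A bond $\{z,z'\}$ \emph{covers} $x\in T$ if $z\le x<z'$; we then write $e\succ x$. At most $r$ bonds of length $r$ cover a given point. For $x,y\in T$ let $v_{xy}=\one_{(x,\infty)}-\one_{(y,\infty)}\in\Z^\Lambda$. Given conductivities $a$, let $\Gamma(x,x')$ be the sum of $a_e$ over the bonds which cover both $x$ and $x'$. Then
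\begin{align}\label{eq:steps}
\cE_a(v_{xy},v_{x'y'})=\Gamma(x,x')+\Gamma(y,y')-\Gamma(x,y')-\Gamma(y,x')\,.
\end{align}

\begin{proof}[Proof of Theorem \ref{theo:order}(b)]
Given $\phi$, the process $\omega$ has the law of a thinning of $\Prob_0$. By \eqref{eq:stable} there is therefore $K_0=K_0(q)$ such that for all bounded $s_e\ge0$
\begin{align}\label{eq:tail}
\Prob\Big(\sum_es_e\omega_e>K_0\Big(\sum_eJ_es_e^\theta\Big)^{1/\theta}\Big)\le\frac1{24}\,.
\end{align}
For $q=2$ we put $\omega=J$, and \eqref{eq:tail} holds with $K_0=1$. By symmetry, $\Var\phi(0)=\E\Var(\phi(0)\mid\omega)$.

Lemma \ref{lem:shift} with the single vector $\delta_0$ gives $\Var(\phi(0)\mid\omega)\ge1/\sinh(2\sum_{e\ni0}\omega_e)$. Together with \eqref{eq:tail} this settles $\alpha<2$.

Let $\alpha>2$, so that $\sum_rr^{1-\alpha}<\infty$. Put
\[
A_N=K_0\Big(\kappa\beta\sum_{r\ge1}r^{1-\alpha}\min(r,N)^\theta\Big)^{1/\theta}\le C\beta^{1/\theta}\frac{N}{\rho(N)}\,,
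\]
where $C=C(q,\alpha,\kappa)$. By \eqref{eq:tail} there are integers $K_1,r_0$, independent of $N$ and $x$, such that each of the conditions
\[
\sum_{e\succ x}\omega_e\le K_1\,,\qquad\sum_{e\succ x,\ |e|>r_0}\omega_e\le1\,,\qquad\sum_{e\succ x}\min(|e|,N)\,\omega_e\le A_N
\]
fails with probability at most $1/24$. Call $x$ good if all three hold. Let $T_-$ and $T_+$ be the negative and the nonnegative half of $T$, and let $G_\pm$ be the set of good points of $T_\pm$. By Markov's inequality, with probability at least $1/2$ both $G_-$ and $G_+$ have at least $N/2$ elements. We work on this event and form $\Gamma$ with $a=\omega$.

Let $x\in G_\pm$. Then $\Gamma(x,x')\le K_1$ for all $x'$, and $\Gamma(x,x')\le1$ for $|x-x'|\ge r_0$. Moreover $\sum_{x'\in T_\pm}\Gamma(x,x')\le A_N$. Hence
\[
\sum_{x'\in T_\pm}\big(e^{2\Gamma(x,x')}-1\big)\le B_N:=2r_0e^{2K_1}+e^2A_N\,.
\]
Apply Lemma \ref{lem:shift} to the vectors $v_{xy}$, $(x,y)\in G_-\times G_+$, with equal weights of sum one. They all equal $1$ at the origin. By \eqref{eq:steps},
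\[
\sinh\big(2\cE_\omega(v_{xy},v_{x'y'})\big)\le e^{2\Gamma(x,x')}e^{2\Gamma(y,y')}-1\,.
\]
For large $N$ we have $B_N\le N$, and then
\[
\Var(\phi(0)\mid\omega)^{-1}\le(1+2B_N/N)^2-1\le8B_N/N\,.
\]
Thus $\Var\phi(0)\ge N/(16B_N)$. This proves the first assertion. If $\alpha\le2+\theta$, then $N/\rho(N)\to\infty$. The constant term of $B_N$ is then negligible, which proves the second one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:network}(b)]
Effective resistances are monotone and homogeneous of degree $-1$ in the conductivities. Hence $(\log\rho_e)\mapsto(\log R_a(e))$ is a contraction of $\ell^\infty$ with constant $1-\theta$. Existence and uniqueness follow; this is the argument of \cite{CP15}.

The variance bound is clear for $q=2$. Let $1/4<\theta<1$ and fix $p$ with $1-\theta<p<\min(1,\theta+1/2)$. Put
\[
M=\sup_{f\neq0}R_a(f)\,\|1/R_\omega(f)\|_p\,.
\]
We check that $M<\infty$. With $W=\sum_e\omega_e$ we have $1/R_\omega(f)\le2W/|f|^2$. The density of the law of $\omega$ is proportional to $(\det\cE_\omega)^{-1/2}$. The trace of $\cE_\omega$ is at least $W$, so this density is bounded by a multiple of $W^{-1/2}\mu^{-(|\Lambda|-1)/2}$. Since $p-1/2<\theta$, H\"older's inequality under $\Prob_0$ gives $\E W^p<\infty$.

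Choose $u$ with $f(u)=1$ and $\cE_a(u)=1/R_a(f)$. Then $\cE_\omega(h,u)=1$, and so
\[
D^{-p}\le\sum_{(e,\lambda)\in\omega}\lambda\,|\nabla_eh|\,|\nabla_eu|\,D^{-p}.
\]
Use \eqref{eq:mecke}, \eqref{eq:rankone} and $\pi_e(\lambda)=(1+t)^{-1/2}$. As $\int_0^\infty t^{-\theta}(1+t)^{p-3/2}dt<\infty$, we find
\[
\E D^{-p}\le C\sum_eJ_e|\nabla_eu|\;\E\big[R_e^{\theta-1}|\nabla_eh|\,D^{-p}\big].
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:average} with exponent $-p$ turn this into
\[
\E D^{-p}\le C\sum_eJ_e(\nabla_eu)^2\,\E\big[R_e^{\theta-1}D^{1-p}\big].
\]
By H\"older's inequality with exponent $p/(1-\theta)>1$ and by \eqref{eq:moments}, the last expectation is at most $C(M/\rho_e)^{1-\theta}R_a(f)^{1-p}$. Hence $\E D^{-p}\le CM^{1-\theta}R_a(f)^{-p}$, that is, $M^p\le CM^{1-\theta}$. So $M\le C$, and Jensen's inequality gives $\Var f(\phi)=\frac12\E D\ge R_a(f)/(2M)$.
\end{proof}

\section{The central limit theorem}\label{sect:clt}

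In this section $q=2$ and $2<\alpha\le3$. The point is that Lemma \ref{lem:shift} loses nothing in the limit, because distant steps interact weakly and $\sinh s=s+O(s^3)$. Constants may now depend on $\beta$.

\begin{proof}[Proof of Theorem \ref{theo:clt}]
For continuous $u$ vanishing outside $(-1,1)$ put $\cE^N(u)=\rho(N)\,\cE_J(u(\cdot/N))$ and $\bar u(t)=u(\lfloor Nt\rfloor/N)$.

{\bf Step 1:} \emph{We have $\cE^N(u)\to\cE(u)$ for $u\in C_c^\infty(-1,1)$. If $u_N\to u$ uniformly, then $\liminf\cE^N(u_N)\ge\cE(u)$.}

For $\alpha<3$,
\[
\cE^N(u_N)=\iint_{s<t}\big(\bar u_N(t)-\bar u_N(s)\big)^2N^\alpha J^N(\lfloor Ns\rfloor,\lfloor Nt\rfloor)\,ds\,dt\,.
\]
By (J2), the integral over a compact set disjoint from the diagonal converges to the corresponding part of $\cE(u)$. This gives the second claim. For smooth $u$, bonds shorter than $\eps N$ contribute $O(\eps^{3-\alpha})$ and bonds longer than $N/\eps$ contribute $O(\eps^{\alpha-1})$, uniformly in $N$. This gives the first claim.

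For $\alpha=3$ let $d_r(u)$ be the squared $L^2(\R)$-norm of the difference quotient of $\bar u$ with step $r/N$. Then
\[
\cE^N(u)=\frac1{1+\log N}\sum_{r\ge1}\frac{\beta+o(1)}{r}\,d_r(u)\,,
\]
where the terms $o(1)$ are bounded and tend to zero for $r\to\infty$, uniformly in $N$ and $u$. If $u$ is smooth, then $d_r(u)\le C\min(1,N^2/r^2)$, and $d_r(u)\to\int(u')^2$ uniformly in $r\le N/\log N$. The first claim follows. If $u_N\to u$ uniformly and $r_N\le N/\log N$, the difference quotients of $\bar u_N$ with step $r_N/N$ converge to $u'$ as distributions. Hence $\liminf_N\min_{r\le N/\log N}d_r(u_N)\ge\int(u')^2$, and the second claim follows.

Fix $f=\sum_ib_i\delta_{t_i}$ and put $f_N(\phi)=\rho(N)^{-1/2}\sum_ib_i\phi(\lfloor Nt_i\rfloor)$.

{\bf Step 2:} $\limsup R_J(f_N)\le G(f)$.

We have $R_J(f_N)=f(\bar u_N)^2$ for some piecewise linear $u_N$ with $\cE^N(u_N)\le1$. By \eqref{eq:holder}, $(u_N(s)-u_N(t))^2\le C|s-t|^\gamma$. So every subsequence of $(u_N)$ has a uniformly convergent subsequence. By Step 1 its limit $u$ lies in $\cF$ and satisfies $\cE(u)\le1$. This proves the claim, and also shows that $R_J(f_N)$ is bounded.

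{\bf Step 3:} $\liminf\Var f_N(\phi)\ge\frac12G(f)$.

Let $0\ne u\in C_c^\infty(-1,1)$. For $x,y\in T$ give $v_{xy}$ the weight
\[
m_{xy}=\frac{u((x+1)/N)-u(x/N)}{2N}\,.
\]
Then $|m_{xy}|\le CN^{-2}$. The increments of $u$ sum to zero, so $\sum_{x,y}m_{xy}v_{xy}=u(\cdot/N)$.

Form $\Gamma$ with $a=J$. By (J1), $0\le\Gamma(x,x')\le C(1+|x-x'|)^{2-\alpha}$. In particular the numbers \eqref{eq:steps} are bounded, and on their range $|\sinh2s-2s|\le C|s|^3$. Therefore
\[
\Big|\sum m_{xy}m_{x'y'}\sinh\big(2\cE_J(v_{xy},v_{x'y'})\big)-2\cE_J(u(\cdot/N))\Big|
\le\frac C{N^2}\sum_{x,x'\in T}\Gamma(x,x')^3\le\frac CN\sum_{r=1}^{2N}r^{3(2-\alpha)}.
\]
The right-hand side is $O(N^{3(2-\alpha)}+N^{-1}\log N)$ for $\alpha<3$ and $O(N^{-1})$ for $\alpha=3$. In both cases it is $o(1/\rho(N))$. Lemma \ref{lem:shift} and Step 1 now give
\[
\Var f_N(\phi)\ge\frac{f(\bar u)^2}{2\cE^N(u)+o(1)}\longrightarrow\frac{f(u)^2}{2\cE(u)}\,.
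\]
By (J1), $\cE$ is comparable to the squared seminorm of $H^{(\alpha-1)/2}(\R)$. So any element of $\cF$ can be approximated, in energy and uniformly, by functions in $C_c^\infty(-1,1)$: shrink its support by a dilation and mollify. The claim follows.

{\bf Step 4:} By Steps 2 and 3 and by \eqref{eq:defect}, $R_J(f_N)\to G(f)<\infty$ and $\Delta(f_N)\to0$. Hence $\Var f_N(\phi)\to\frac12G(f)$, and \eqref{eq:laplace} gives
\[
\E e^{sf_N(\phi)}\longrightarrow e^{s^2G(f)/4}\qquad\text{for all }s\in\R\,.
\]
By \eqref{eq:tight}, $f_N(\phi)-f(X_N)\to0$ in $L^2$. So the finite-dimensional distributions and the covariances converge. Tightness was shown at the end of section \ref{sect:upper}. Every step applies to both kinds of heights.
\end{proof}

\section{Visibility of the integers}\label{sect:visible}

It remains to prove Theorem \ref{theo:visible}. We now apply Lemma \ref{lem:shift} to the dual field, with $Q=\cE_J$ and $R=R_J$. Let $A^{\circ n}$ denote the entrywise $n$-th power of a symmetric matrix. It is a principal submatrix of $A^{\otimes n}$. Hence $\|A^{\circ n}\|\le\|A\|^n$, and $0\le A\le B$ implies $0\le A^{\circ n}\le B^{\circ n}$ in the sense of quadratic forms.

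\begin{lemma}\label{lem:dual}
Let $f=\sum_im_iv_i$ with finitely many $v_i\in\Z^\Lambda$. Let $B$ be a symmetric matrix which dominates $A=(2\pi^2R(v_i,v_j))_{ij}$ as a quadratic form. Then
\[
4\pi^2\Var^\Z f(\phi)\le\sum_{i,j}m_im_j\,(\sinh B_{ij}-B_{ij})\,.
\]
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Put $\eta=\sum m_im_j(\sinh A_{ij}-A_{ij})$. By the power series of $\sinh$, this number is nonnegative and does not exceed the right-hand side above. With $h=Q^{-1}f$ we have $\sum_im_i\,h\cdot v_i=R(f)$. So Lemma \ref{lem:shift} for $\psi$ gives
\[
\pi^2\Var(h\cdot\psi)\ge\frac{\pi^2R(f)^2}{2\pi^2R(f)+\eta}\ge\frac{R(f)}2-\frac{\eta}{4\pi^2}\,.
\]
Now use \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:visible}]
(a) For $x\in T$ let $w_x\in\Z^\Lambda$ be the functional $u\mapsto u(x+1)-u(x)$. By (J1), $R(\sum_xm_xw_x)\le\kappa\beta^{-1}\sum_xm_x^2$. So the matrix $(2\pi^2R(w_x,w_{x'}))$ has norm at most $\tau=2\pi^2\kappa/\beta$, and its entrywise $\sinh$ has norm at most $\sinh\tau$. Let $h=Q^{-1}f$. Lemma \ref{lem:shift} for $\psi$, with weights $m_x=w_x(h)$, gives
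\[
\Delta(f)=\pi^2\Var(h\cdot\psi)\ge\frac{\pi^2}{\sinh\tau}\sum_xw_x(h)^2 .
\]
Replacing each bond by a chain of unit steps, we get
\[
R(f)=\cE_J(h)\le\kappa\beta\Big(\sum_{r\ge1}r^{2-\alpha}\Big)\sum_xw_x(h)^2 .
\]
The series converges, and $\Var^\R f(\phi)=R(f)/2$. This proves (a).

For (b) and (c) we need a matrix $B$. Let $d=1$ and $b_k=2^{k(\alpha-2)}$ in case (b). Let $d=2$ and $b_k=1/(k+1)$ in case (c). By (J1),
\[
\cE_J(u)\ge c\int_{[-\pi,\pi]^d}\sigma|\hat u|^2\,d\xi\,,\qquad \sigma(\xi)=\sum_{z\ne0}|z|^{-\alpha}(1-\cos\xi\cdot z)\,.
\]
The terms with $|z|\le\max(1,1/|\xi|)$ show that $\sigma(\xi)\ge c|\xi|^{\alpha-1}$ in case (b), and $\sigma(\xi)\ge c|\xi|^2\log(e+1/|\xi|)$ in case (c).

Put $g_k(z)=\exp(-4^{-k}|z|^2)$ on $\Z^d$. By Poisson summation, $\hat g_k$ is positive, and $\h g_k(\xi)\ge c2^{kd}$ for $|\xi|\le5\cdot2^{-k}$. Hence $1/\sigma\le C\sum_{k\ge0}b_k\hat g_k$ on $[-\pi,\pi]^d\setminus\{0\}$. For finitely supported $v,v'\colon\Z^d\to\R$, of sum zero in case (c), define
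\[
B(v,v')=C_0\sum_{k\ge0}b_k\sum_{z,z'}v(z)v'(z')\,g_k(z-z')\,.
\]
Plancherel's identity and the Cauchy--Schwarz inequality show that $2\pi^2R(v|_\Lambda)\le B(v,v)$, with a constant $C_0$ independent of $\Lambda$.

(b) Here $0\le B(\delta_x,\delta_y)\le C(1+|x-y|)^{\alpha-2}$. Lemma \ref{lem:dual} for $f=\sum_{x\in\Lambda}\delta_x$ gives
\[
\Var^\Z f(\phi)\le CN\sum_{r=1}^{2N}r^{3(\alpha-2)}=o(N^\alpha)\,.
\]
On the other hand, $u(x)=(1-|x|/N)_+$ satisfies $f(u)=N$ and $\cE_J(u)\le CN^{2-\alpha}$. So $\Var^\R f(\phi)\ge cN^\alpha$.

(c) Let $U_j=[0,2^j)^2\cap\Z^2$. For $0\le j<n$, $x\in U_j$ and $y\in U_{j+1}$, give the vector $\delta_x-\delta_y$ the weight $4^{-2j-1}$. The weighted sum is $\delta_0-4^{-n}\one_{U_n}$, and its restriction to $\Lambda$ tends to that of $\delta_0$ for $n\to\infty$. By Lemma \ref{lem:dual},
\begin{align}\label{eq:plane}
4\pi^2\Var^\Z\phi(0)\le2\sum_{0\le j\le l}\E\,|\sinh B_{jl}-B_{jl}|\,.
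\end{align}
Here $B_{jl}=B(\delta_x-\delta_y,\delta_{x'}-\delta_{y'})$, where $x,y,x',y'$ are independent and uniform in $U_j,U_{j+1},U_l,U_{l+1}$.

Let $\ell$ be the distance between $\{x,y\}$ and $\{x',y'\}$. Then $\Prob(\ell<r)\le Cr^24^{-l}$ for $r\ge1$. The $k$-th inner sum in $B_{jl}$ is at most $4\exp(-4^{-k}\ell^2)$ in absolute value. For $k>l$ it is also at most $C4^{l-k}$, because $1-g_k\le C4^{l-k}$ at the four differences involved. Thus
\[
|B_{jl}|\le C\sum_{k=0}^l\frac{\exp(-4^{-k}\ell^2)}{k+1}+\frac C{l+1}\,.
\]
The event $\ell<2^{l/2}$ has probability at most $C2^{-l}$, and on it $|B_{jl}|\le C\log(l+2)$. On the complementary event we split the sum at $k=l/4$ and obtain
\[
|B_{jl}|\le\frac{CZ}{l+1}\le C'\,,\qquad Z:=1+\log_2(2^{l+2}/\ell)\,.
\]
The tail bound for $\ell$ gives $\E[Z^3;\,\ell\ge1]\le C$. Altogether,
\[
\E\,|\sinh B_{jl}-B_{jl}|\le C(l+1)^{-3}+C2^{-l}(l+2)^{C}.
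\]
There are $l+1$ values of $j$ for each $l$, so the series in \eqref{eq:plane} converges. No constant depends on $\Lambda$, and (c) is proved.
\end{proof}

\end{document}
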